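\documentclass[12pt,a4paper]{amsart}

\usepackage[a4paper, total={6in, 23.7cm}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\bu{\boldsymbol u}
\newcommand\bU{\boldsymbol U}
\newcommand\bff{\boldsymbol f}
\newcommand\bk{\boldsymbol k}
\newcommand\bw{\boldsymbol w}
\newcommand\bz{\boldsymbol z}
\newcommand\bA{\boldsymbol A}
\newcommand\bB{\boldsymbol B}
\newcommand\bC{\boldsymbol C}
\newcommand\bphi{\boldsymbol\varphi}
\newcommand\bxi{\boldsymbol\xi}
\newcommand\Ob{\overline{\Omega}}
\newcommand\UV{(\bU,V)}
\newcommand\dx{\,\mathrm{d}x}
\newcommand\ds{\,\mathrm{d}s}
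\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Instability in reaction-diffusion-ODE systems]{A short proof of the
instability of regular stationary solutions to reaction-diffusion-ODE systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cygan, Marciniak-Czochra, Karch and Suzuki proved that one reaction-diffusion
equation coupled to several ordinary differential equations has no stable
regular patterns in a convex domain, apart from a degenerate case. We give a
short proof of their two instability theorems under the original hypotheses. It
needs neither a description of the spectrum of the linearised operator nor an
eigenvalue problem for a differential operator. Stability implies that the
resolvent exists in the right half-plane. This is contradicted by an explicit
test function in the first theorem, and by Hopf's lemma in the second. The
passage from the nonlinear to the linear problem is proved as well.
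\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\geq1$, be a bounded open set with $C^2$-boundary
and outer unit normal $\nu$. This note is concerned with the problem
\begin{equation}\label{eq:sys}
\begin{aligned}
 \bu_t&=\bff(\bu,v), && x\in\Ob,\quad t>0,\\
 v_t&=\Delta v+g(\bu,v), && x\in\Omega,\quad t>0,\\
 \partial_\nu v&=0, && x\in\partial\Omega,\quad t>0,
\end{aligned}
\end{equation}
in which $\bu(x,t)\in\R^n$ does not diffuse and $v(x,t)\in\R$ does. The initial
data are continuous on $\Ob$, and the only assumption on
$\bff:\R^{n+1}\to\R^n$ and $g:\R^{n+1}\to\R$ is that they are of class $C^2$.
A stationary solution $\UV$ satisfies
\begin{equation}\label{eq:stat}
 \bff\UV=0,\quad \Delta V+g\UV=0\quad\text{in }\Omega,\qquad
 \partial_\nu V=0\quad\text{on }\partial\Omega,
\end{equation}
and it is \emph{regular} when $\bU$ is a $C^2$-function of $V$.

If the component $\bu$ is absent and $\Omega$ is convex, stable stationary
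solutions are constant, by a theorem of Casten and Holland \cite{CH} and Matano
\cite{Ma}. Kishimoto and Weinberger \cite{KW} and Wang \cite{Wa} obtained
analogues for cooperative systems. For problem \eqref{eq:sys} with $n=1$,
Marciniak-Czochra, Karch and Suzuki \cite{MKS} showed that autocatalysis,
$f_u>0$, destabilises regular solutions in any domain. The general result is due
to Cygan, Marciniak-Czochra, Karch and Suzuki \cite{CMKS} and is restated in
Theorems \ref{thm:A} and \ref{thm:B} below. Discontinuous stationary solutions,
in contrast, can be stable \cite{CMKS2}.

The proof in \cite{CMKS} has three parts. First, the spectrum of the linearised
operator is described on $L^p$, by means of results on multiplication operators
and the analytic Fredholm theorem, and is carried over to $C(\Ob)$. Second, a
positive eigenvalue is produced from the Rayleigh quotients of a family of
self-adjoint operators on $L^2$, using the integral identity of \cite{CH,Ma} and
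an analysis of its equality case. Third, nonlinear instability is deduced from a
theorem of Shatah and Strauss \cite{SS}. Kowall, Marciniak-Czochra and M\"unnich
\cite{KMM} later extended the first and third parts to more general systems,
using the theory of essential spectra.

Here we study the linearised operator $\cL$ on $C(\Ob)^{n+1}$ only, and we look
for none of its eigenvalues. A direct estimate of Duhamel's formula shows that
$\lambda-\cL$ is invertible for $\re\lambda>0$ whenever $\UV$ is stable. Theorem
\ref{thm:A} then follows by evaluating $\cL$ on a rescaled bump function. For
Theorem \ref{thm:B}, the main observation is that a stable system, cooperative
or not, responds positively to a constant source of $v$: the last component of
$(\lambda-\cL)^{-1}(\boldsymbol0,1)$ is positive for every $\lambda>0$. Letting
$\lambda\to0$ gives a positive supersolution of the equation satisfied by the
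derivatives of $V$, and in a convex domain no multiple of it can touch
$|\nabla V|$ from above.

Several ingredients come from earlier work. The elimination of the non-diffusing
components is taken from \cite{CMKS}. Test functions whose first component
cancels the Laplacian of the second appear in \cite[Thm.~4.5]{MKS} and
\cite[Thm.~4.6]{CMKS}. The construction in \cite{CMKS} divides by a coefficient
which may vanish and has to be truncated, whereas we multiply by its value at
one point. The boundary computation for convex domains is that of \cite{CH,Ma}.
Continuation in a parameter by the strong maximum principle is a classical
device, and so is the comparison of derivatives of a solution with a positive
solution of the linearised equation (see e.g.\ \cite{So}). The sources of the
linearisation principle are given in Appendix \ref{sec:app}.

Section \ref{sec:main} contains the statements. Section \ref{sec:lin} introduces
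$\cL$ and lists the textbook facts that we use. Both theorems are proved in
Section \ref{sec:inst}, and the linearisation principle in Appendix
\ref{sec:app}.

\subsection*{Notation}
We write $\|\cdot\|$ for the supremum norm and for the induced operator norm,
and we put $X=C(\Ob)^{n+1}$. Functions are real valued, except that linear
operators are complexified when $\lambda\in\CC$ is involved. A multiple
$\lambda I$ of the identity is written $\lambda$, and $\partial_e$ is the
derivative in the direction $e\in\R^N$.

\section{Main results}\label{sec:main}

\begin{defi}
A \emph{regular stationary solution} of problem \eqref{eq:sys} is a pair $\UV$
such that $V\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$, $\bU=\bk(V)$ for some
$\bk\in C^2(\R,\R^n)$, $\bff\UV=0$ almost everywhere, and
\begin{equation}\label{eq:weak}
 \int_\Omega\nabla V\cdot\nabla\zeta\dx=\int_\Omega g\UV\,\zeta\dx
 \qquad\text{for all }\zeta\in W^{1,2}(\Omega).
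\end{equation}
\end{defi}

Such a pair is of class $C^1$ on $\Ob$ (see Section \ref{sec:ell}), and hence so
are the blocks of the Jacobian matrix,
\[
 \bA=\bff_{\bu}\UV,\qquad \bB=\bff_v\UV,\qquad \bC=g_{\bu}\UV,\qquad d=g_v\UV.
\]

\begin{defi}
The solution $\UV$ is \emph{stable} in $X$ if for each $\varepsilon>0$ there is
$\delta>0$ such that every mild solution of \eqref{eq:sys} starting at distance
less than $\delta$ from $\UV$ exists for all $t\geq0$ and stays at distance less
than $\varepsilon$ from $\UV$. Otherwise it is \emph{unstable}.
\end{defi}

\begin{rem}\label{rem:s}
The hypotheses of \cite{CMKS} involve the spectral bound $s(\bA)$ of
multiplication by $\bA$ on $L^p(\Omega)^n$. It equals
\[
 s(\bA)=\max\big\{\re\lambda:\ \lambda\text{ is an eigenvalue of }\bA(x)
 \text{ for some }x\in\Ob\big\}.
\]
Indeed, if $\lambda-\bA(x)$ is invertible for all $x\in\Ob$, its inverse is
continuous and so bounded. If $\bA(x_0)\bxi=\lambda\bxi$ with $\bxi\neq0$, the
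functions $\bxi\,\mathbf 1_{\Omega\cap B_r(x_0)}$, once normalised, are
approximate eigenvectors as $r\to0$.
\end{rem}

The following are Theorems 2.7 and 2.8 of \cite{CMKS}, in the numbering of the
arXiv version.

\begin{theorem}\label{thm:A}
Every regular stationary solution with $s(\bA)>0$ is unstable in
$C(\Ob)^{n+1}$.
\end{theorem}

\begin{theorem}\label{thm:B}
Suppose that $\Omega$ is convex and has a smooth boundary. Every non-constant
regular stationary solution with
\begin{equation}\label{eq:hyp}
 s(\bA)\leq0\qquad\text{and}\qquad\det\bA(x)\neq0\quad\text{for all }x\in\Ob
\end{equation}
is unstable in $C(\Ob)^{n+1}$.
\end{theorem}

\begin{rem}
By smooth we mean of class $C^{2,\gamma}$ for some $\gamma\in(0,1)$. Remark
\ref{rem:C2} shows that $C^2$ is also enough. The condition on the determinant
cannot be dropped, see \cite[Rem.~2.10]{CMKS}.
\end{rem}

\section{Linear equation and its resolvent}\label{sec:lin}

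\subsection{Linearised operator}
The Laplacian with the domain
\[
 D=\Big\{\psi\in\bigcap_{p<\infty}W^{2,p}(\Omega):\
 \Delta\psi\in C(\Ob),\ \partial_\nu\psi=0\text{ on }\partial\Omega\Big\}
\]
generates a strongly continuous semigroup on $C(\Ob)$, see
\cite[Cor.~3.1.24]{Lu}. A bounded perturbation of a generator is a generator
\cite[Thm.~III.1.3]{EN}, so
\[
 \cL\begin{pmatrix}\bphi\\ \psi\end{pmatrix}
 =\begin{pmatrix}\bA\bphi+\bB\psi\\ \Delta\psi+\bC\bphi+d\psi\end{pmatrix},
 \qquad D(\cL)=C(\Ob)^n\times D,
\]
generates a strongly continuous semigroup $T(t)$ on $X$. The next proposition
is proved in Appendix \ref{sec:app}.

\begin{prop}\label{prop:lin}
If $\UV$ is stable, then $\sup_{t\geq0}e^{-\alpha t}\|T(t)\|<\infty$ for every
$\alpha>0$.
\end{prop}

The resolvent of a generator is the Laplace transform of its semigroup
\cite[Thm.~II.1.10]{EN}. Thus, for a stable solution, $\lambda-\cL$ has the
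bounded inverse
\begin{equation}\label{eq:res}
 (\lambda-\cL)^{-1}\bz=\int_0^\infty e^{-\lambda t}\,T(t)\bz\,\mathrm dt
 \qquad\text{whenever }\re\lambda>0.
\end{equation}
By dominated convergence, $(\lambda-\cL)^{-1}\bz$ is continuous in $\lambda$,
and $\lambda(\lambda-\cL)^{-1}\bz\to\bz$ in $X$ as $\lambda\to+\infty$.

\subsection{Two facts on elliptic equations}\label{sec:ell}
The first fact is standard regularity theory, see \cite[Ch.~2]{Gr} and
\cite[Ch.~6]{GT}. The second is the strong maximum principle together with
Hopf's lemma \cite[Lemma~3.4, Thm.~3.5]{GT}, applied to $\Delta+\min\{q,0\}$.

\begin{itemize}
\item[(R)] Let $F\in L^\infty(\Omega)$ and let
$\psi\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$ be a weak solution of
$\Delta\psi=F$, $\partial_\nu\psi=0$. Then
$\|\psi\|_{W^{2,p}}\leq K_p(\|\psi\|+\|F\|)$ for $1<p<\infty$, and so
$\psi\in C^{1,\gamma}(\Ob)$ for $0<\gamma<1$. If $F\in C^{j,\gamma}(\Ob)$ with
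$j\in\{0,1\}$, then $\psi\in C^{j+2}(\Omega)$, and also $\psi\in C^2(\Ob)$ when
the boundary is smooth.

\item[(H)] Let $\Omega$ be connected and $q\in C(\Ob)$. Suppose that
$\psi\in C^2(\Omega)\cap C^1(\Ob)$ satisfies $\psi\geq0$, $\psi\not\equiv0$ and
$\Delta\psi+q\psi\leq0$. If $\psi(x_0)=0$, then $x_0\in\partial\Omega$ and
$\partial_\nu\psi(x_0)<0$.
\end{itemize}

For a regular solution, $F=-g(\bk(V),V)$ is bounded. By (R), $V$ belongs to
$C^{1,\gamma}(\Ob)$, and then so does $F$. Hence $V\in C^3(\Omega)$, and
$V\in C^2(\Ob)$ when the boundary is smooth.

\section{Instability of regular steady states}\label{sec:inst}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Remark \ref{rem:s}, we have $\bA(x_0)\bxi=\lambda\bxi$ for some $x_0\in\Ob$,
some unit vector $\bxi\in\CC^n$ and some $\lambda$ with $\re\lambda>0$.
Eigenvalues of a matrix vary continuously with its entries, so we may take
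$x_0\in\Omega$. Fix $\zeta\in C_c^\infty(\R^N)$ with $\|\Delta\zeta\|=1$ and put
\[
 \zeta_r(x)=r^2\zeta\Big(\frac{x-x_0}{r}\Big),\qquad
 \bz_r=\begin{pmatrix}(\Delta\zeta_r)\,\bxi\\
 -\zeta_r\,\bC(x_0)\bxi\end{pmatrix}.
\]
For small $r>0$ the support of $\zeta_r$ lies in $\Omega$. Then
$\bz_r\in D(\cL)$, $\|\bz_r\|\geq\|\Delta\zeta_r\|=1$, and
\[
 (\cL-\lambda)\bz_r
 =(\Delta\zeta_r)\begin{pmatrix}\bA-\bA(x_0)\\ \bC-\bC(x_0)\end{pmatrix}\bxi
 -\zeta_r\begin{pmatrix}\bB\\ d-\lambda\end{pmatrix}\bC(x_0)\bxi .
\]
As $r\to0$, the first term tends to zero uniformly because the support of
$\zeta_r$ shrinks to $x_0$, and the second is $O(r^2)$. So $\lambda-\cL$ has no
bounded inverse, and $\UV$ is unstable by \eqref{eq:res}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that $\UV$ is stable. By \eqref{eq:hyp}, the matrix $\lambda-\bA(x)$ is
invertible for all $\lambda\geq0$ and $x\in\Ob$. Hence the functions
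\[
 q_\lambda=d-\lambda+\bC(\lambda-\bA)^{-1}\bB,\qquad\lambda\geq0,
\]
belong to $C^1(\Ob)$, and $q_\lambda\to q_0$ uniformly as $\lambda\to0$.
Differentiating the first equation in \eqref{eq:stat} gives
$\partial_e\bU=-\bA^{-1}\bB\,\partial_eV$. Differentiating the second then gives
\begin{equation}\label{eq:der}
 -\Delta\,\partial_eV=\partial_e\big[g\UV\big]=q_0\,\partial_eV
 \qquad\text{in }\Omega,\text{ for every }e\in\R^N.
\end{equation}

\emph{Step 1: the response to a constant source is positive.}
For $\lambda>0$, use \eqref{eq:res} to define
$(\bphi_\lambda,\psi_\lambda)=(\lambda-\cL)^{-1}(\boldsymbol0,1)$. Then
$\bphi_\lambda=(\lambda-\bA)^{-1}\bB\psi_\lambda$, so that
\begin{equation}\label{eq:psi}
 \Delta\psi_\lambda+q_\lambda\psi_\lambda=-1,\qquad\partial_\nu\psi_\lambda=0 .
\end{equation}
By (R), $\psi_\lambda\in C^2(\Omega)\cap C^1(\Ob)$, and by (H) the number
$\min_{\Ob}\psi_\lambda$ is never zero. This number depends continuously on
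$\lambda$. It is positive for large $\lambda$, because $\lambda\psi_\lambda\to1$
uniformly. Therefore $\psi_\lambda>0$ for all $\lambda>0$.

\emph{Step 2: a positive supersolution.}
Let $c_\lambda=(1+\|\psi_\lambda\|)^{-1}$. By \eqref{eq:psi} and (R), the
functions $c_\lambda\psi_\lambda$ stay bounded in $W^{2,p}(\Omega)$, $p>N$, as
$\lambda\to0$. Along a sequence $\lambda\to0$ we thus have
$c_\lambda\psi_\lambda\to\Phi\geq0$ in $C^1(\Ob)$ and $c_\lambda\to c\geq0$,
where
\begin{equation}\label{eq:Phi}
 \Delta\Phi+q_0\Phi=-c,\qquad\partial_\nu\Phi=0,\qquad\|\Phi\|+c=1 .
\end{equation}
The equation holds weakly, hence classically by (R). The zero function does not
satisfy \eqref{eq:Phi}, so $\Phi>0$ on $\Ob$ by (H).

\emph{Step 3: comparison with the gradient.}
Since $\bU=\bk(V)$, the function $V$ is not constant. Hence
$\kappa=\max_{\Ob}|\nabla V|/\Phi$ is positive. Let this maximum be attained at
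$x_0$, and put
\[
 e=\frac{\nabla V(x_0)}{|\nabla V(x_0)|},\qquad \Psi=\kappa\Phi-\partial_eV .
\]
Then $\Psi\geq0$, $\Psi(x_0)=0$, and $\Delta\Psi+q_0\Psi\leq0$ by
\eqref{eq:der} and \eqref{eq:Phi}. At a maximum point of $V$ on $\Ob$ we have
$\nabla V=0$ (on the boundary, by the Neumann condition), so $\Psi>0$ there.
Now (H) gives
\begin{equation}\label{eq:hopf}
 x_0\in\partial\Omega\qquad\text{and}\qquad\partial_\nu\Psi(x_0)<0 .
\end{equation}
By the Neumann condition, $e\cdot\nu(x_0)=0$. For $N=1$ this is already absurd.
For $N\geq2$, differentiate the identity $\nu\cdot\nabla V=0$ on
$\partial\Omega$ in the tangent direction $e$. At $x_0$ we find
\[
 \partial_\nu\Psi=-\nu\cdot(D^2V)e=\nabla V\cdot\partial_e\nu
 =|\nabla V|\;e\cdot\partial_e\nu\geq0 .
\]
The last inequality holds because convexity gives
$(x-y)\cdot(\nu(x)-\nu(y))\geq0$ for $x,y\in\partial\Omega$. This contradicts
\eqref{eq:hopf}.
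\end{proof}

\begin{rem}\label{rem:C2}
Smoothness of the boundary beyond $C^2$ was used only in Step~3, to have
$V\in C^2(\Ob)$. In a bounded convex domain of class $C^2$, that step can be
replaced by an integrated version, closer to \cite{CH,Ma}. In such a domain,
$\int_\Omega|D^2V|^2\dx\leq\int_\Omega(\Delta V)^2\dx$ for all
$V\in W^{2,2}(\Omega)$ with $\partial_\nu V=0$, by \cite[Thm.~3.1.1.1]{Gr}
applied to the field $\nabla V$. By \eqref{eq:der} and \eqref{eq:weak} with
$\zeta=g\UV$, we have
$\int_\Omega q_0|\nabla V|^2\dx=\int_\Omega(\Delta V)^2\dx$. Testing
\eqref{eq:Phi} with $|\nabla V|^2/\Phi$ (Picone's identity) therefore gives
\[
 \sum_{j=1}^N\int_\Omega\Phi^2\Big|\nabla\frac{V_{x_j}}{\Phi}\Big|^2\dx
 =\int_\Omega\Big(|D^2V|^2-q_0|\nabla V|^2-c\,\frac{|\nabla V|^2}{\Phi}\Big)\dx
 \leq0 .
\]
So $\nabla V/\Phi$ is a constant vector. It vanishes at a maximum point of $V$,
hence $V$ is constant, which is again a contradiction.
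\end{rem}

\appendix

\section{Linearisation principle}\label{sec:app}

Proposition \ref{prop:lin} is a form of a known principle, see
\cite[Thm.~VII.2.3]{DK}, \cite[Thm.~5.1.5]{He} and \cite{SS}, and \cite{GTZ} for
its history. The bootstrap estimate \eqref{eq:boot} below is the usual one. We
apply it to an arbitrary initial datum, up to a time at which the weighted
linear orbit is largest. For this reason no spectral information is needed.

\begin{proof}[Proof of Proposition \ref{prop:lin}]
The perturbation $\bw=(\bu,v)-\UV$ with initial value $\bz\in X$ is a continuous
solution of
\[
 \bw(t)=T(t)\bz+\int_0^tT(t-s)\,\cN(\bw(s))\ds ,
\]
where $\cN$ is the remainder in the first-order Taylor formula for $(\bff,g)$ at
$\UV$. As $\bff$ and $g$ are of class $C^2$, there is $K>0$ such that
$\|\cN(\bw)\|\leq K\|\bw\|^2$ for $\|\bw\|\leq1$.

Every strongly continuous semigroup satisfies the asserted bound for some
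$\alpha>0$. It therefore suffices to show that a bound
$\|T(t)\|\leq Me^{3\alpha t/2}$ with $\alpha>0$ implies a bound
$\|T(t)\|\leq M'e^{\alpha t}$, since iteration then makes the exponent
arbitrarily small. Fix $\varepsilon\in(0,\frac12]$ with
$16KM\varepsilon\leq\alpha$. By stability, there is $\delta>0$ such that $\bw$
is global and $\|\bw(t)\|<\varepsilon/2$ for all $t$ whenever $\|\bz\|<\delta$.

Take any $\bz\neq0$ and $t_1>0$, and let $\tau$ be a maximum point of
$e^{-\alpha t}\|T(t)\bz\|$ on $[0,t_1]$. Rescale $\bz$ so that
$\|T(\tau)\bz\|=\varepsilon$. Then
\begin{equation}\label{eq:m}
 \|T(t)\bz\|\leq m(t):=\varepsilon e^{\alpha(t-\tau)}
 \qquad\text{for }0\leq t\leq t_1 .
\end{equation}
Suppose that $\|\bz\|<\delta$. If $t\leq\tau$ and $\|\bw(s)\|\leq2m(s)$ on
$[0,t]$, then
\begin{equation}\label{eq:boot}
\begin{aligned}
 \|\bw(t)-T(t)\bz\|&\leq4KM\int_0^te^{3\alpha(t-s)/2}\,m(s)^2\ds\\
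 &\leq\frac{8KM}{\alpha}\,m(t)^2\leq\frac{m(t)}2 ,
\end{aligned}
\end{equation}
and so $\|\bw(t)\|\leq\frac32m(t)$. The continuous function $\|\bw\|/m$, which
is at most $1$ at $t=0$, therefore never reaches $2$ on $[0,\tau]$. Hence
\eqref{eq:boot} holds at $t=\tau$ and gives $\|\bw(\tau)\|\geq\varepsilon/2$,
contrary to the choice of $\delta$.

Thus $\|\bz\|\geq\delta$, and \eqref{eq:m} yields
$\|T(t_1)\bz\|\leq(\varepsilon/\delta)\,e^{\alpha t_1}\|\bz\|$. This inequality
is unaffected by rescaling $\bz$, so we may take $M'=\varepsilon/\delta$.
\end{proof}

\end{document}
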